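\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\bM}{\overline{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Three-Point Boundary Rigidity]{Three-Point Boundary Rigidity for Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the renormalized length of geodesic tripods with endpoints at conformal infinity. For any smooth asymptotically hyperbolic metric in dimension at least three, the germ of this function at one regular tripod determines the metric near its vertex. We deduce global rigidity from three-point data for a class that includes all metrics without conjugate points whose trapped set is empty or hyperbolic.
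\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of an asymptotically hyperbolic metric from the lengths of geodesic networks joining three points at infinity.

Let $\bM$ be a compact connected manifold with boundary, of dimension $n+1$, with interior $M$. A smooth metric $g$ on $M$ is \emph{asymptotically hyperbolic} if, in some collar $[0,\epsilon)_\rho\times\pl\bM$, it can be written
\[
g=\frac{d\rho^2+h_\rho}{\rho^2},
\]
where $h_\rho$ is a family of metrics on $\pl\bM$, smooth down to $\rho=0$. We fix such a collar for each metric and extend $\rho$ positively to $M$. When two manifolds $(M,g)$ and $(M',g')$ are compared, we assume only that their boundaries are identified as smooth manifolds. Objects attached to $g'$ carry a prime.

Write $\gamma_v$ for the geodesic with initial vector $v\in SM$. We say that $v$ \emph{escapes} if $\rho(\gamma_v(t))\to0$ as $t\to+\infty$, and we denote the open set of escaping vectors by $\Omega$. For $v\in\Omega$ and $t$ large, write $\gamma_v=(\rho,y)$ and $\dot\gamma_v^\flat=\xi_0\,d\rho+\eta\cdot dy$. The \emph{exit covector} and the \emph{renormalized length} of the ray are
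\[
B(v)=\lim_{t\to\infty}(y(t),\eta(t))\in T^*\pl\bM,\qquad
b(v)=\lim_{t\to\infty}\big(t+\log\rho(\gamma_v(t))\big).
\]

Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU} posed the problem of recovering $g$ from the renormalized lengths $b(v)+b(-v)$ of complete geodesics. They determined the Taylor series of $g$ at $\pl\bM$, treated real-analytic metrics, and proved deformation rigidity for non-trapping metrics of non-positive curvature. Rigidity was later established for negatively curved surfaces by Lefeuvre \cite{Le}, and within a conformal class by Humbert and Mu\~noz-Thon \cite{HM}.

The compact model for this problem is Michel's conjecture \cite{Mi}. It holds for surfaces \cite{PU}, where lens rigidity is now known even in the presence of conjugate points \cite{LR}. Its linearization holds in every dimension \cite{TT}. The nonlinear theorem of Stefanov, Uhlmann and Vasy \cite{SUV} in higher dimensions requires a convex foliation, which a simple manifold need not have \cite{Am,La}.

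We do not settle this two-point problem for smooth simple metrics in dimension at least three. We solve the corresponding problem with three boundary points. The data are richer, and it turns out that uniqueness then becomes a local matter.

A \emph{tripod} $T$ consists of a point $x\in M$, its vertex, and three escaping vectors $v_1,v_2,v_3\in S_xM$ with $v_1+v_2+v_3=0$. This is the first order condition for a shortest network. Let $\pl T\in(\pl\bM)^3$ be the triple of endpoints of the three rays, and set
\[
\ell(T)=b(v_1)+b(v_2)+b(v_3).
\]
Tripods form a manifold of dimension $3n$. We call $T$ \emph{regular} if the map $T\mapsto\pl T$ is a local diffeomorphism at $T$. By Sard's theorem, almost every triple bounds only regular tripods. Near a regular tripod, $\ell$ is a smooth function $\Sigma_T$ of the three endpoints, which we call a \emph{branch of the three-point function}. In the AdS/CFT correspondence such lengths approximate three-point correlators of heavy operators \cite{KM}, and for $n=1$ they are the proposed duals of the multi-entropy \cite{GKS}.

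\begin{theo}\label{local}
Let $(M,g)$ and $(M',g')$ be asymptotically hyperbolic manifolds of dimension $n+1\geq3$. Let $T$ and $T'$ be regular tripods for $g$ and $g'$ with $\pl T=\pl T'$, and suppose that $\Sigma_T=\Sigma_{T'}$ near this triple. Then there is an isometry $\psi$ between neighborhoods of the two vertices such that $d\psi(T)=T'$.
\end{theo}

No assumption is made on curvature, conjugate points, trapping or topology. The vertex may lie arbitrarily deep in $M$, and the metric along the three rays is unknown. The analogous statement for two-point data is false (Remark~\ref{twopoint}). For $n\geq3$ the proof gives a reconstruction procedure (Remark~\ref{reconstruct}).

For the global problem we use the \emph{three-point lens data}
\[
\mc R_g=\big\{(B(v_1),B(v_2),B(v_3),\ell(T)):\ T\text{ a tripod}\big\}\subset(T^*\pl\bM)^3\times\rr .
\]
This is just a set: it is not parametrized, and it is not marked by homotopy classes. Consider two conditions on $g$.
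\begin{itemize}
\item[(H1)] For no $v\in S_xM$ and $\tau\neq0$ is the map $S_xM\ni w\mapsto\exp_x(\tau w)$ constant to infinite order at $v$.
\item[(H2)] For each $x\in M$, the escaping vectors are dense in $S_xM$.
\end{itemize}
Condition (H1) excludes only conjugate points that have full multiplicity and infinite order. Condition (H2) is automatic for non-trapping metrics.

\begin{theo}\label{global}
Let $(M,g)$ and $(M',g')$ be asymptotically hyperbolic manifolds of dimension $n+1\geq3$ satisfying \textup{(H1)} and \textup{(H2)}. If $\mc R_g=\mc R_{g'}$, there is a diffeomorphism $\psi:\bM\to\bM{}'$, equal to the identity on the boundary, with $\psi^*g'=g$.

Both conditions hold for any metric without conjugate points whose trapped set is empty or hyperbolic, and in particular for any simple metric.
\end{theo}

The last class is the one in which \cite{GGSU} studies the X-ray transform. In negative curvature the exit covectors can be dispensed with.

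\begin{coro}\label{negative}
Let $(M,g)$ and $(M',g')$ be negatively curved asymptotically hyperbolic manifolds of dimension at least three. Suppose that for each $p\in(\pl\bM)^3$ the set $\{\ell(T):\pl T=p\}$ is the same for both. Then the conclusion of Theorem~\ref{global} holds.
\end{coro}

The method also applies to broken geodesics. Fix $\vartheta\in(0,\pi)$. A \emph{hinge} is a pair $(v_1,v_2)$ of escaping vectors at the same point which make the angle $\vartheta$.

\begin{theo}\label{broken}
Let $(M,g)$ and $(M',g')$ be asymptotically hyperbolic manifolds of dimension at least three.
\begin{itemize}
\item[(i)] Suppose that $(v_1,v_2)\mapsto(B(v_1),B(v_2))$ embeds an open set of hinges for $g$ and an open set of hinges for $g'$ onto the same submanifold. Then the vertices of corresponding hinges have isometric neighborhoods.
\item[(ii)] Theorem~\ref{global} remains true if $\mc R_g$ is replaced by the set of all $(B(v_1),B(v_2),b(v_1)+b(v_2))$, where $(v_1,v_2)$ is a hinge.
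\end{itemize}
\end{theo}

The closest earlier result is due to Kurylev, Lassas and Uhlmann \cite{KLU}. They recover any compact manifold with boundary of dimension at least three from its broken scattering relation; see also \cite{ILS,Me}. That relation records the broken geodesics of all angles, together with their travel times. Theorem~\ref{broken} uses a single angle, at the price of (H1) and (H2) in the global statement. Its local part uses no travel times and only an arbitrarily small family of geodesics. A different local reconstruction, of the conformal class of a spacetime from light-cone cuts, was given by Engelhardt and Horowitz \cite{EH}.

We now outline the proofs. The manifold of tripods is an open subset of the bundle of orthonormal pairs. The data determine a pencil of closed $2$-forms on it, and we must show that this pencil remembers the projection to $M$. The kernels of the forms in the pencil span a distribution whose bracket gives a cubic form $t(Kt^2+3|\nu|^2)$, where $K$ is a sectional curvature. The factor $t$ singles out the fibers. When $n=2$ the cubic can have two other linear factors, which we exclude by solving an overdetermined system on $SO(3)$. Extracting geometry from the kernels of a pencil is an idea familiar from the theory of webs \cite{GZ}. The global results follow by patching the local isometries.

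\section{The geodesic flow and the space of tripods}

\subsection{The flow near infinity}
We identify $SM$ with $S^*M$. Let $\varphi_t$ be the geodesic flow, $X$ its generator and $\alpha$ the contact form. Let $\lambda=\eta\cdot dy$ be the canonical $1$-form on $T^*\pl\bM$. For $\epsilon$ small, the following facts are proved in \cite[\S2.1]{GGSU}.

\begin{itemize}
\item[(F1)] If a geodesic has $\rho<\epsilon$ and $\dot\rho\leq0$ at some time, then $\dot\rho\leq0$ from then on and the geodesic escapes.
\item[(F2)] One can attach to $\Omega$ an outgoing boundary $\{\rho=0\}\cong T^*\pl\bM$. Near it, $(\rho,y,\eta)$ are coordinates and $\rho\xi_0=-(1-\rho^2|\eta|_{h_\rho}^2)^{1/2}$. The field $\overline X=\rho^{-1}X$ is smooth up to this boundary and transverse to it. The $\overline X$-orbit of $v\in\Omega$ reaches it at $B(v)$, after a finite time $\tau_+(v)$ which is smooth in $v$.
\end{itemize}
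By (F1), a ray escapes if and only if it is not contained in a compact set.

\begin{lemm}\label{exit}
The maps $B$ and $b$ are smooth on $\Omega$, and
\begin{equation}\label{db}
B^*\lambda=\alpha+db,\qquad B\circ\varphi_t=B,\qquad b\circ\varphi_t=b-t .
\end{equation}
Moreover $(B,b)$ is a diffeomorphism of $\Omega$ onto an open subset of $T^*\pl\bM\times\rr$.
\end{lemm}

\begin{proof}
By (F2), the form $\til\alpha=\alpha+d\log\rho$ equals $(1+\rho\xi_0)\rho^{-1}d\rho+\eta\cdot dy$ near the outgoing boundary. It is therefore smooth up to that boundary and restricts there to $\lambda$. We have
\[
b(v)-\log\rho(v)=\int_0^\infty(1+X\log\rho)\,dt=\int_0^{\tau_+(v)}\til\alpha(\overline X)\,d\tau,
\]
so $b$ is smooth. Since $\iota_{\overline X}d\til\alpha=0$, Cartan's formula gives $B^*\lambda-\til\alpha=d(b-\log\rho)$. This is the first identity, and the other two are clear.

The form $B^*d\lambda=d\alpha$ has kernel $\rr X$, and $Xb=-1$. Hence $(B,b)$ is a local diffeomorphism. It is injective because $B$ determines the orbit and $b$ the point on it.
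\end{proof}

\subsection{A pencil of $2$-forms}
Let $\pi:P\to M$ be the bundle of orthonormal pairs $f=(x;e_1,e_2)$. It has dimension $3n$. For $a\in\rr^2$ put
\[
e_a=a_1e_1+a_2e_2,\qquad \theta_a=\ip{e_a}{d\pi(\cdot)},\qquad \omega_a=d\theta_a .
\]
These depend linearly on $a$, and the subscripts $1,2$ stand for the standard basis vectors. We describe a vector $\zeta\in T_fP$ by $\delta x=d\pi(\zeta)$ and by the covariant derivatives $\delta e_a=\nabla_\zeta e_a$. Since $\nabla$ has no torsion,
\begin{equation}\label{omega}
\omega_a(\zeta,\til\zeta)=\ip{\delta e_a}{\til\delta x}-\ip{\til\delta e_a}{\delta x}.
\end{equation}
For $a\neq0$ it follows that
\begin{equation}\label{kernel}
\ker\omega_a=\{\zeta:\ \delta e_a=0,\ \delta x\in\rr e_a\}.
\end{equation}

We treat tripods and hinges together. Fix unit vectors $a^1,\dots,a^k\in\rr^2$. For tripods take $k=3$ and $a^1+a^2+a^3=0$. For hinges take $k=2$, with angle $\vartheta$. In both cases $a^1,a^2$ form a basis. The \emph{legs} of $f\in P$ are the vectors $v_i(f)=e_{a^i}$, and each map $v_i:P\to SM$ is a submersion. The tripods or hinges form the open set $P^\circ\subset P$ on which all legs escape. On it we define
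\[
E=(B\circ v_1,\dots,B\circ v_k),\qquad \ell=\sum_i b\circ v_i,\qquad \mc E=(E,\ell).
\]
As $v_i^*\alpha=\theta_{a^i}$, equation \eqref{db} gives
\begin{equation}\label{pullback}
(B\circ v_i)^*d\lambda=\omega_{a^i}.
\end{equation}
For tripods $\sum_i\theta_{a^i}=0$, so that $d\ell=\sum_i(B\circ v_i)^*\lambda$. Thus \emph{near a regular tripod $T$, the map $E$ parametrizes the graph of $d\Sigma_T$.}

\begin{lemm}\label{proper}
The map $E$ is an immersion, and $\mc E$ is proper.
\end{lemm}

\begin{proof}
By \eqref{pullback}, $\ker dE\subset\ker\omega_{a^1}\cap\ker\omega_{a^2}$. This intersection is zero by \eqref{kernel}.

Let $f_j\in P^\circ$ have vertices $x_j$, and suppose that $\mc E(f_j)$ stays in a compact set. Assume first that $\rho(x_j)\to0$ along a subsequence. The first two legs make a fixed angle in $(0,\pi)$, so one of them has $\rho|\eta|_{h_\rho}\geq c$ for a fixed $c>0$. Hamilton's equations give
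\[
\Big|\frac{d}{dt}\log|\eta|_{h_\rho}\Big|\leq C|\dot\rho|
\]
in the collar. By (F1), $\rho$ has total variation at most $2\epsilon$ for as long as the ray stays in the collar. During that time, therefore, $|\eta|_{h_\rho}\geq c_1/\rho(x_j)$ with $c_1>0$ fixed. Since $\rho|\eta|_{h_\rho}\leq1$, the ray never leaves the collar when $j$ is large. Its exit covector then tends to infinity with $j$, a contradiction.

So the $x_j$ lie in $\{\rho\geq\epsilon_1\}$ for some $\epsilon_1\in(0,\epsilon)$. For a leg $v$ of $f_j$, let $t(v)\geq0$ be the last time at which $\rho(\gamma_v)=\epsilon_1$. Since $|d\log\rho|_g=1$ in the collar, $b(v)\geq t(v)+\log\epsilon_1$. The bound on $\ell(f_j)$ thus bounds all the times $t(v)$. A subsequence of $f_j$ converges in $P$, and each leg of the limit reaches $\{\rho=\epsilon_1,\ \dot\rho\leq0\}$. By (F1) the limit belongs to $P^\circ$.
\end{proof}

\subsection{Hyperbolic trapping}
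The trapped set consists of the vectors whose full orbit is relatively compact. The next lemma proves the last assertion of Theorem~\ref{global}.

\begin{lemm}\label{hyp}
If $g$ has no conjugate points and its trapped set is empty or hyperbolic, then \textup{(H1)} and \textup{(H2)} hold.
\end{lemm}

\begin{proof}
A failure of (H1) produces conjugate points. For (H2), put $\Gamma=SM\setminus\Omega$. This set is empty if the trapped set is empty. It has measure zero if the trapped set is hyperbolic \cite[Proposition 2.4]{Gu}, \cite[\S2.1]{GGSU}.

In the second case the trapped set is locally maximal. By the stable manifold and in-phase theorems \cite{FH}, $\Gamma$ is the union of the strong stable manifolds of its points. These have dimension $n$, and the local leaves vary continuously in the $C^1$ topology. Their tangent vectors lie in $\ker\alpha$ and correspond to Jacobi fields that decay as $t\to\infty$.

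On a complete manifold with no conjugate points and curvature bounded below, a non-zero Jacobi field that vanishes at $t=0$ is unbounded on $[0,\infty)$ \cite[\S2]{Eb}. The stable leaves are therefore transverse to the sum of $\rr X$ and the vertical bundle of $SM$.

Suppose that $\Gamma$ contains a non-empty open subset $O$ of some $S_xM$. For $O$ and $\delta$ small, $\{\varphi_tv:v\in O,\ |t|<\delta\}$ is an $(n+1)$-dimensional submanifold of $\Gamma$ transverse to the leaves. The local leaves through it give a continuous injection of an open subset of $\rr^{2n+1}$ into $\Gamma$. By invariance of domain $\Gamma$ has interior points, which is impossible.
\end{proof}

\section{Local determination}

This section proves the following statement, in which the boundary plays no part.

\begin{prop}\label{pencil}
Let $(M,g)$ and $(M',g')$ be smooth Riemannian manifolds of dimension $n+1\geq3$. Let $\Phi$ be a diffeomorphism between open subsets of $P$ and $P'$ such that $\Phi^*\omega_a'=\omega_a$ for all $a\in\rr^2$. Then near each point of its domain,
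\[
\Phi(x;e_1,e_2)=(\psi(x);d\psi\,e_1,d\psi\,e_2)
\]
for a local isometry $\psi$.
\end{prop}

\subsection{A cubic form}
Let $N\to P$ be the bundle with fiber $\{e_1,e_2\}^\perp\subset T_xM$. It has rank $n-1$. For $a\in\rr^2$ and $\sigma=(t,\nu)\in\rr\oplus N$, define a vector $Y_a\sigma\in TP$ by
\[
\delta x=te_a,\qquad \delta e_c=\det(a,c)\,\nu\quad(c\in\rr^2).
\]
In the notation $(\delta x,\delta e_1,\delta e_2)$,
\begin{equation}\label{Y}
Y_1\sigma=(te_1,\,0,\,\nu),\qquad Y_2\sigma=(te_2,\,-\nu,\,0).
\end{equation}
The map $Y_a$ is linear in $a$. For $a\ne0$ it is an isomorphism of $\rr\oplus N$ onto $\ker\omega_a$, by \eqref{kernel}. Let $K$ be the sectional curvature of the plane spanned by $e_1,e_2$.

\begin{lemm}\label{cubic}
For each local section $\sigma=(t,\nu)$ of $\rr\oplus N$,
\[
\omega_1\big([Y_1\sigma,Y_2\sigma],Y_2\sigma\big)=C(\sigma):=t\,(Kt^2+3|\nu|^2).
\]
If $n\geq2$, the fields $Y_a(0,\nu)$ and their brackets span $\ker d\pi$.
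\end{lemm}

\begin{proof}
Define $1$-forms $\phi(\zeta)=\ip{\delta e_1}{e_2}$ and $\chi(\zeta)=\ip{\nu}{\delta x}$. Both vanish on $Y_1\sigma$ and $Y_2\sigma$. Their differentials are
\begin{align*}
d\phi(\zeta,\til\zeta)&=\ip{R(\delta x,\til\delta x)e_1}{e_2}+\ip{\til\delta e_1}{\delta e_2}-\ip{\delta e_1}{\til\delta e_2},\\
d\chi(\zeta,\til\zeta)&=\ip{\nabla_\zeta\nu}{\til\delta x}-\ip{\nabla_{\til\zeta}\nu}{\delta x},
\end{align*}
where $\ip{R(e_1,e_2)e_2}{e_1}=K$. Insert \eqref{Y} and use $\ip{\nabla_\zeta\nu}{e_j}=-\ip{\nu}{\delta e_j}$. This gives
\begin{equation}\label{bracket}
\phi([Y_1\sigma,Y_2\sigma])=Kt^2+|\nu|^2,\qquad \chi([Y_1\sigma,Y_2\sigma])=2t|\nu|^2 .
\end{equation}
By \eqref{omega}, $\omega_1(\cdot,Y_2\sigma)=t\phi+\chi$, and the first claim follows.

The vectors $Y_a(0,\nu)$ span the hyperplane $\ker\phi\cap\ker d\pi$ of $\ker d\pi$. For $\nu\neq0$, the bracket $[Y_1(0,\nu),Y_2(0,\nu)]$ is vertical, and by \eqref{bracket} it lies outside that hyperplane.
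\end{proof}

\subsection{Rigidity of the pencil}

\begin{proof}[Proof of Proposition~\ref{pencil}]
We work in a small ball in $P$ which meets the fibers of $\pi$ in connected sets.

The map $d\Phi$ sends $\ker\omega_a$ onto $\ker\omega'_a$. Hence $d\Phi\,Y_j\sigma=Y_j'A_j\sigma$ for bundle isomorphisms $A_1,A_2$. The vector $Y_1\sigma+Y_2\sigma$ belongs to $\ker(\omega_1+\omega_2)$, so its image has the form $Y'_1\sigma'+Y'_2\sigma'$. It follows that $A_1=A_2=:A$. Lemma~\ref{cubic} now gives
\begin{equation}\label{invariance}
C'(A\sigma)=C(\sigma).
\end{equation}
Write the $\rr$-component of $A(t,\nu)$ as
\[
t'=\mu t+\ip{\beta}{\nu},
\]
where $\mu$ is a function and $\beta$ is a section of $N$.

The forms $\Phi^*\theta'_j-\theta_j$ are closed, so they equal $ds_j$ for some functions $s_1,s_2$. Since $\theta_j(Y_i\sigma)=\delta_{ij}t$, and likewise on $P'$,
\begin{equation}\label{system}
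(Y_i\sigma)s_j=\delta_{ij}\big((\mu-1)t+\ip{\beta}{\nu}\big),\qquad i,j\in\{1,2\}.
\end{equation}

We claim that $\beta=0$. By \eqref{invariance}, $C$ vanishes wherever $t'=0$. Taking $t=1$, we find
\begin{equation}\label{hyperplane}
K+3|\nu|^2=0\quad\text{whenever}\quad\ip{\beta}{\nu}=-\mu .
\end{equation}
If $n\geq3$ and $\beta\ne0$ at some point, the set of such $\nu$ is unbounded. This is absurd, and the claim is proved for $n\geq3$.

Now let $n=2$, and suppose that $\beta\neq0$ on some smaller ball with connected fibers. Orient $M$ locally and put $e_3=e_1\times e_2$. We regard $\beta$ as a scalar by means of $e_3$. Then \eqref{hyperplane} reads
\begin{equation}\label{factor}
K\beta^2+3\mu^2=0 .
\end{equation}
Let $V_j=Y_j(0,e_3)$. This vertical field rotates the frame about $e_j$:
\[
V_1e_2=e_3,\quad V_1e_3=-e_2,\qquad V_2e_3=e_1,\quad V_2e_1=-e_3 .
\]
With $Z=[V_1,V_2]$ we have $[V_2,Z]=V_1$ and $[Z,V_1]=V_2$. By \eqref{system},
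\[
V_1s_1=V_2s_2=\beta,\qquad V_1s_2=V_2s_1=0 .
\]
Consequently $Zs_1=-V_2\beta$ and $Zs_2=V_1\beta$. Applying the other two commutation relations to $s_1$ and $s_2$ gives
\[
V_1^2\beta=V_2^2\beta=-\beta,\qquad V_1V_2\beta=-Z\beta,\qquad V_2V_1\beta=Z\beta .
\]
The last two equations imply $Z\beta=-2Z\beta$, so $V_1V_2\beta=V_2V_1\beta=0$. It follows that
\[
W=(V_2\beta)e_1-(V_1\beta)e_2+\beta e_3
\]
satisfies $V_1W=V_2W=0$. Thus $W$ is a vector field on an open subset of $M$, and $\beta=\ip{W}{e_3}$.

The function $s_1-\ip{W}{e_2}$ is also annihilated by $V_1$ and $V_2$, so it is a function $u$ of $x$ alone. The field $Y_1(1,0)$ is the horizontal lift of $e_1$, and \eqref{system} gives
\[
\mu=1+\ip{\nabla_{e_1}W}{e_2}+du(e_1).
\]
Fix $x$. Equation \eqref{factor} becomes
\[
K\ip{W}{e_3}^2+3\big(1+\ip{\nabla_{e_1}W}{e_2}+du(e_1)\big)^2=0
\]
on an open subset of the fiber $P_x\cong SO(3)$. The left side is a real-analytic function on this connected fiber, so it vanishes identically. Choose $e_1,e_2$ spanning a plane that contains $W(x)$. The expression in parentheses must then vanish at each of the four pairs $(\pm e_1,\pm e_2)$. But its four values add up to $4$. This contradiction proves the claim for $n=2$.

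Since $\beta=0$, the map $d\Phi$ sends the fields $Y_a(0,\nu)$ to vertical fields. By \eqref{system}, these fields annihilate $s_1$ and $s_2$. Lemma~\ref{cubic} then shows that $\Phi$ covers a local diffeomorphism $\psi$ from $M$ to $M'$, and that $s_1,s_2$ depend only on $x$.

Taking $\sigma=(1,0)$ in \eqref{system}, we get $ds_1(e_2)=ds_2(e_1)=0$ for an open set of frames. Hence $ds_1=ds_2=0$ and $\Phi^*\theta'_j=\theta_j$. If $\Phi(x;e_1,e_2)=(\psi(x);e_1',e_2')$, this means that
\[
d\psi_x^*(e_j'^{\,\flat})=e_j^\flat .
\]
So the linear map $(d\psi_x^*)^{-1}$ sends an open subset of the unit sphere into the unit sphere. It is therefore an isometry, and $e_j'=d\psi\,e_j$.
\end{proof}

\subsection{Proof of the local results}

\begin{proof}[Proof of Theorem~\ref{local} and Theorem~\ref{broken}(i)]
In both cases the hypothesis provides a local diffeomorphism $\Phi$ with $E'\circ\Phi=E$. For Theorem~\ref{local}, this is because $E$ and $E'$ parametrize the graphs of $d\Sigma_T$ and $d\Sigma_{T'}$, and we have $\Phi(T)=T'$. By \eqref{pullback}, $\Phi^*\omega'_a=\omega_a$ for $a=a^1,a^2$, and hence for all $a$. Proposition~\ref{pencil} applies.
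\end{proof}

\begin{rem}\label{reconstruct}
For $n\geq3$ the proof is constructive. The forms $\omega_a$ are computed from the mixed second derivatives of $\Sigma_T$, and the cubic $C$ from one more derivative. This cubic vanishes on exactly one hyperplane, namely $N$. By Lemma~\ref{cubic} we obtain the distribution $\ker d\pi$, whose leaves are the points $x$ near the vertex.

For vertical $\zeta$, \eqref{omega} identifies $\iota_\zeta\omega_1$ with the covector $(\delta e_1)^\flat$. Integrating along a leaf gives an open piece of the unit sphere of $T^*_xM$, up to translation. This determines $g_x$.
\end{rem}

\begin{rem}\label{twopoint}
Two-point data near one geodesic do not determine the metric along it. Suppose that $M$ contains a cylinder with metric $dr^2+q(r)^2|dz|^2$, where $0\leq r\leq1$ and $|z|<1$. A geodesic with small momentum $\xi=q^2\dot z$ crosses it with length and displacement
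\[
\int_0^1\frac{dr}{(1-|\xi|^2q^{-2})^{1/2}},\qquad
\int_0^1\frac{\xi\,q^{-2}\,dr}{(1-|\xi|^2q^{-2})^{1/2}} .
\]
Both depend only on the distribution function of $q$. If $q-1$ is a sum of two disjoint bumps, changing the distance between them changes the geometry of the cylinder but not these data.
\end{rem}

\begin{rem}
Proposition~\ref{pencil} fails for surfaces. In the Euclidean plane let $e_1=(\cos\kappa,\sin\kappa)$ and $e_2=(-\sin\kappa,\cos\kappa)$. Every map $(x,\kappa)\mapsto(x+w(\kappa),\kappa)$ preserves all the forms $\omega_a$.
\end{rem}

\section{Global rigidity}

Condition (H1) is used only through the following lemma.

\begin{lemm}\label{unique}
Assume that $g$ satisfies \textup{(H1)}. Let $I:T_xM\to T_{\til x}M$ be a linear isometry, and let $v\in S_xM$ be such that $v$ and $Iv$ escape. If $B\circ I$ and $B$, as maps on $S_xM$, agree to infinite order at $v$, then $\til x=x$ and $I=\mathrm{Id}$.
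\end{lemm}

\begin{proof}
The form $\alpha$ vanishes on the fibers of $SM$. By \eqref{db}, the differential of $w\mapsto b(w)-b(Iw)$ therefore vanishes to infinite order at $v$. Let $\tau$ be the value of this function at $v$. Then $(B,b)(Iw)$ and $(B,b)(\varphi_\tau w)$ agree to infinite order at $w=v$. By Lemma~\ref{exit}, so do $Iw$ and $\varphi_\tau w$.

Projecting to $M$, we see that $\exp_x(\tau w)$ is constant to infinite order at $v$. Hence $\tau=0$. Thus $\til x=x$, and $I$ agrees with the identity to first order at $v$, which forces $I=\mathrm{Id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global} and Theorem~\ref{broken}(ii)]
The hypothesis is that $\mc E$ and $\mc E'$ have the same image.

\smallskip\noindent
\emph{Step 1: matching the two parametrizations.}
Let $\mc G\subset P^\circ\times P'^\circ$ be the set of pairs $(f,f')$ for which there is a local diffeomorphism $\Phi$ with $\Phi(f)=f'$ and $\mc E'\circ\Phi=\mc E$.

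Cover $P'^\circ$ by countably many compact sets $Q_j$, each with a neighborhood on which $\mc E'$ is an embedding. The closed sets $\mc E^{-1}(\mc E'(Q_j))$ cover $P^\circ$, so by Baire's theorem their interiors have dense union. On each interior, composing $\mc E$ with the inverse of the embedding gives an immersion between manifolds of dimension $3n$. Thus the projection of $\mc G$ to $P^\circ$ is dense. Since $\mc E'$ is proper, the closure $\overline{\mc G}$ projects onto $P^\circ$.

Let $(f,f')\in\mc G$, with vertices $x,x'$. By \eqref{pullback} and Proposition~\ref{pencil}, the map $\Phi$ is induced by a local isometry. Its differential $I:T_xM\to T_{x'}M'$ sends $f$ to $f'$, and $B'\circ I=B$ on a neighborhood in $S_xM$ of each leg of $f$. Passing to limits, we obtain for every $(f,f')\in\overline{\mc G}$ a linear isometry $I$ with $If=f'$, such that $B'\circ I$ and $B$ agree to infinite order at each leg of $f$.

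Suppose that $I$ and $\til I$ are two such isometries for the same $f$. Lemma~\ref{unique}, applied to $g'$ and $\til I I^{-1}$, gives $I=\til I$. So $\overline{\mc G}$ is the graph of a map $F:P^\circ\to P'^\circ$ with $\mc E'\circ F=\mc E$. This map is continuous, since its graph is closed and $\mc E'$ is proper. As $\mc E$ and $\mc E'$ are immersions, $F$ is smooth and a local diffeomorphism. By Proposition~\ref{pencil}, near every $f\in P^\circ$ it is induced by a germ of isometry $\psi_f$ at the vertex of $f$.

\smallskip\noindent
\emph{Step 2: the germ $\psi_f$ depends only on the vertex.}
Fix $x\in M$. By (H2), the set $P_x^\circ=P^\circ\cap P_x$ is open and dense in $P_x$. The germ $\psi_f$ is locally constant on it. If $f,\til f\in P_x^\circ$ share a leg $v$, then $B'\circ d\psi_f=B=B'\circ d\psi_{\til f}$ near $v$. By Lemma~\ref{unique} the two isometries have the same $1$-jet at $x$, so $\psi_f=\psi_{\til f}$.

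Let $\mc C$ be the manifold of pairs $(f,\til f)\in P_x\times P_x$ with the same second leg. Both projections $\mc C\to P_x$ are submersions, so the pairs lying in $P_x^\circ\times P_x^\circ$ are dense in $\mc C$. Because $n\geq2$, there is a $\delta>0$ such that any two unit vectors at angle less than $\delta$ are the first legs of a pair in $\mc C$.

Take $f_0,\til f_0\in P_x^\circ$ whose first legs make an angle less than $\delta$. Let $U,\til U\subset P_x^\circ$ be open neighborhoods of them on which the germ is constant. The conditions $v_1(f)\in v_1(U)$ and $v_1(\til f)\in v_1(\til U)$ define a non-empty open subset of $\mc C$. Choosing a pair in it with $f,\til f\in P_x^\circ$, we get
\[
\psi_{f_0}=\psi_f=\psi_{\til f}=\psi_{\til f_0}.
\]
Since $v_1(P_x^\circ)$ is dense in the connected sphere $S_xM$, the germ is the same for all $f\in P_x^\circ$.

\smallskip\noindent
\emph{Step 3: the global isometry.}
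The germs fit together into a local isometry $\psi:M\to M'$. It is a covering map because $g$ is complete. For each $x$, we have $B'\circ d\psi=B$ on the open dense subset $v_1(P_x^\circ)$ of $S_xM$.

Suppose that $\psi(x)=\psi(\til x)$, and put $I=d\psi_{\til x}^{-1}d\psi_x$. Then $B\circ I=B$ on an open dense subset of $S_xM$, and Lemma~\ref{unique} gives $x=\til x$. So $\psi$ is an isometry. It maps $\Omega$ onto $\Omega'$, and by continuity $B'\circ d\psi=B$ on all of $\Omega$.

By \eqref{db}, the function $b'\circ d\psi-b$ is locally constant on $\Omega$. Consider the vectors $-\rho\pl_\rho$ in the collar of one boundary component. They form a connected subset of $\Omega$, on which this function has a constant value $c$. At the point $(\rho,y)$, such a vector has $B=(y,0)$ and $b=\log\rho$. The same holds for $g'$. Since $(B',b')$ is injective, we conclude that
\[
\psi(\rho,y)=(e^c\rho,y)
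\]
in the two collars, for $\rho$ small. Hence $\psi$ extends to a diffeomorphism $\bM\to\bM{}'$ which is the identity on the boundary. Together with Lemma~\ref{hyp}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{negative}]
A negatively curved metric has no conjugate points, and its trapped set is empty or hyperbolic. So it suffices to show that $\mc R_g=\mc R_{g'}$.

We first check that every tripod is regular. Consider an infinitesimal variation of a tripod that fixes its endpoints. Let $J_i$ be the normal part of the resulting Jacobi field along the $i$-th ray. Near the boundary the rays satisfy $dy/d\rho=O(\rho)$, smoothly in the parameters. The variation of $y$ at fixed $\rho$ is therefore $O(\rho^2)$, and $|J_i|_g=O(\rho)$ tends to zero.

The function $|J_i|^2$ is convex, so $\ip{\dot J_i(0)}{J_i(0)}<0$ unless $J_i\equiv0$. On the other hand,
\[
\sum_i\ip{\dot J_i(0)}{J_i(0)}=\sum_i\ip{\delta v_i}{\delta x}=0 .
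\]
Hence all the $J_i$ vanish. Then $\delta v_i=0$, and $\delta x$ is parallel to each leg, so the variation is zero.

Now let $\Sigma$ be a branch for $g$. By hypothesis, its domain is covered by countably many relatively closed sets, on each of which $\Sigma$ coincides with a branch for $g'$. By Baire's theorem the interiors of these sets have dense union, and there the differentials of the two branches agree as well. Thus $\mc E(T)\in\mc R_{g'}$ for a dense set of tripods $T$. The set $\mc R_{g'}$ is closed by Lemma~\ref{proper}, so $\mc R_g\subset\mc R_{g'}$. The reverse inclusion follows by symmetry.
\end{proof}

\end{document}
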